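# The Cover Time of Node Counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Node counting explores a graph by always moving to a neighbor that has been visited least often. Its cover time is known to be superpolynomial on some graphs of unbounded degree, and Koenig (COLT 2010) asked whether it is polynomial on grids. We answer this question for grids both with and without blocked cells. If a maximum matching of a connected $n$-vertex graph misses $k$ vertices, then node counting covers the graph in $2^{O(k)}n^2\operatorname{diam}^2$ steps, however ties are broken. This is polynomial on all rectangular grids and on all regions that can be tiled by dominoes. A second bound, in terms of hitting times, gives $O(n^3)$ on all regular graphs. In contrast, we construct a grid with three rows, some blocked cells and maximum degree three on which node counting takes $(3/2)^{n/18}$ steps. Hence the worst case is $2^{\Theta(n)}$, both on grids with blocked cells and on general undirected graphs.

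## 1 Introduction

We study a simple rule for exploring an unknown graph $G=(V,E)$. Every vertex stores a counter, initially zero. An agent, called an ant, increments the counter of its current vertex and moves to a neighbor whose counter is smallest. The ant needs no memory of its own. We ask how many steps it can take to visit all $n$ vertices.

### 1.1 Node counting

The rule is known as *node counting* or *least frequently visited*. It was used for terrain coverage by Pirzadeh and Snyder [14], and it is a standard model of robots that move away from their own trails.

Koenig, Szymanski and Liu [10] showed that its cover time can be $n^{\Omega(\sqrt n)}$ on undirected trees. Their trees have unbounded degree, whereas robots usually move on grids, where the rule performs well in experiments. Koenig [9] therefore posed the problem of deciding whether the worst-case cover time on grids is polynomial. Maftuleac et al. [12] later studied the rule on graphs of maximum degree three. They gave a quadratic lower bound and an upper bound exponential in the diameter. We know of no earlier polynomial upper bound for the square grid, and of no superpolynomial lower bound for undirected graphs of bounded degree.

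### 1.2 Cover time of related walks

Several similar rules are well understood. Learning Real-Time A* [11] sets the current counter to one plus the smallest neighboring counter, and has polynomial cover time. The rotor-router walk and the walk along least used edges both cover every graph in $O(|E|\operatorname{diam}(G))$ steps [16, 3]. In these processes the values stored at adjacent places stay close. For node counting, adjacent counters can differ by an exponential amount.

Our starting point is the method of Friedrich and Sauerwald [5] for rotor-router walks, which builds on Holroyd and Propp [7]. They compare the deterministic walk with a weighted random walk and use the hitting time of a target vertex as a potential. The total error is a sum of local errors, each multiplied by a difference of hitting times. These differences form an electrical flow. As every local error of a rotor is bounded, the $\ell_1$-norm of this flow controls the cover time.

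### 1.3 Cover time of node counting (our results)

Two things are needed to use this method for node counting. First, the process comes with no transition probabilities, so we have to find a random walk to compare it with. We obtain one from a convex minimization problem. Second, the local errors are unbounded. We show that the sum of their squares grows at most linearly in time, so the $\ell_2$-norm of the flow can be used instead.

This gives a bound by hitting times (Theorem 3.3) and a bound for all graphs that is exponential only in the matching deficiency (Theorem 3.4). Theorem 4.1 shows that the exponential dependence is necessary, even on grids. So the answer to Koenig's question is **yes if there are no blocked cells, and no if blocked cells are allowed**. The upper bounds hold for every tie-breaking rule and for teams of ants. The lower bound uses one ant and a fixed preference list at each vertex.

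| Graph class | Rotor-router [5, 16] | Node counting | |
|---|---|---|---|
| all graphs | $O(n^3)$ | $2^{\Theta(n)}$ | Thms. 3.4, 4.1 |
| grids with blocked cells | $O(n^2)$ | $2^{\Theta(n)}$ | Thms. 3.4, 4.1 |
| rectangles, domino-tileable regions | $O(n\operatorname{diam})$ | $O(n^2\operatorname{diam}^2)$ | Cor. 3.7 |
| regular graphs | $O(n^2)$ | $O(n^3)$ | Cor. 3.8 |
| two-dim. torus, square of even side | $O(n^{3/2})$ | $O(n^2\log n)$ | Cors. 3.8, 3.9 |
| $d$-dim. torus ($d\ge3$) | $O(n^{1+1/d})$ | $O(n^2)$ | Cor. 3.8 |
| hypercube | $O(n\log^2n)$ | $O(n^2)$ | Cor. 3.8 |

*Table 1: Worst-case cover times for a single agent.*

Some ingredients have precedents. The weights of Lemma 3.1 are a form of the bottleneck decomposition of a graph; see Fujishige [6] and Wu and Zhang [15]. Quadratic forms in the visit counts are used for reinforced and self-repelling random walks [13, 8]. Leaves are used to inflate counters in [10], and the back-and-forth phases of our lower bound resemble those of the rotor-router on a cycle [5].

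## 2 Models and Preliminaries

### 2.1 Random Walks

Let $w\colon E\to[0,\infty)$ be edge weights such that $\rho(v):=\sum_{u\sim v}w(uv)$ is positive for every $v$. The weighted random walk has transition probabilities $P(v,u)=w(uv)/\rho(v)$. We write $H(v,z)$ for its expected hitting time of $z$ from $v$. For functions $\varphi,\psi$ on $V$, let
$$\mathcal E(\varphi,\psi):=\sum_{uv\in E}w(uv)\,(\varphi(u)-\varphi(v))(\psi(u)-\psi(v))=\sum_{v\in V}\rho(v)\,\varphi(v)\,(\psi-P\psi)(v),\tag{1}$$
and $\mathcal E(\varphi):=\mathcal E(\varphi,\varphi)$.

### 2.2 Node Counting

There are $r\ge1$ ants at arbitrary starting vertices. Let $N_t(v)$ be the number of departures from $v$ in the first $t$ steps, so that $\sum_vN_t(v)=t$. In step $t=0,1,\dots$, an arbitrary ant moves from its vertex $v$ to a neighbor $v^+$ that minimizes $N_t$ among the neighbors of $v$.

The *cover time* $\mathsf{VC}_r(G)$ is the number of steps until every vertex has been visited. It is maximized over the starting vertices, the order of the ants and the resolution of ties. We write $\mathsf{VC}=\mathsf{VC}_1$. At the time $t$ when covering is completed, some vertex $z$ still has $N_t(z)=0$.

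### 2.3 Graph-Theoretic Notation

Graphs are simple, undirected and connected, with $n\ge2$. They are finite unless stated otherwise. The *deficiency* $\operatorname{def}(G)$ is the number of vertices missed by a maximum matching. A *box* is a Cartesian product of paths. A *grid with blocked cells* is a connected induced subgraph of $\mathbb Z^2$, and its vertices are also called cells. We write $x_+=\max\{x,0\}$.

## 3 Upper Bounds on the Cover Time

We first choose the random walk. Call the weights $w$ *balanced* if
$$\rho(u)\rho(v)\ge1\quad\text{for all }uv\in E,\qquad\text{with equality whenever }w(uv)>0.$$
For example, the weights $w\equiv1/d$ on a $d$-regular graph are balanced, with $\rho\equiv1$. Put $\rho_*:=\max_v\rho(v)$. Every vertex lies on an edge of positive weight, so balanced weights satisfy $1/\rho(v)\le\rho_*$ for all $v$.

**Lemma 3.1.** *Every graph has balanced weights.*

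*Proof.* Consider $J(w)=\sum_v(\rho(v)\ln\rho(v)-\rho(v))$ on $[0,\infty)^E$, with $0\ln0=0$. This function is continuous and tends to infinity with $\|w\|$, so it has a minimizer $w$.

If $\rho(v)=0$, adding $\varepsilon$ to an edge at $v$ changes $J$ by at most $\varepsilon\ln\varepsilon+O(\varepsilon)$, which is negative for small $\varepsilon$. Hence $\rho>0$, and $\partial J/\partial w(uv)=\ln(\rho(u)\rho(v))$. At a minimizer this derivative is nonnegative, and it vanishes if $w(uv)>0$. ∎

Fix balanced weights and define the normalized counters $\varphi_t:=N_t/\rho$. If step $s$ goes from $v$ to $v^+$, its *slack* is
$$\sigma_s:=P\varphi_s(v)-\varphi_s(v^+).$$
It compares the move of the ant with a move of the random walk. All our upper bounds come from the following inequality.

**Lemma 3.2.** *All slacks are nonnegative, and for every $t$,*
$$\mathcal E(\varphi_t)+2\sum_{s<t}\sigma_s\le(2r-1)\,\rho_*\,t.$$

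*Proof.* Let step $s$ go from $v$ to $v^+$. If $P(v,u)>0$, then $1/\rho(u)=\rho(v)$ and $N_s(u)\ge N_s(v^+)$. Also $\rho(v)\ge1/\rho(v^+)$. Therefore
$$P\varphi_s(v)=\rho(v)\sum_uP(v,u)N_s(u)\ \ge\ \rho(v)N_s(v^+)\ \ge\ \varphi_s(v^+),\tag{2}$$
which shows $\sigma_s\ge0$.

The step increases $\varphi(v)$ by $1/\rho(v)$ and changes no other value. Expanding the squares gives
$$\mathcal E(\varphi_{s+1})-\mathcal E(\varphi_s)=2\bigl(\varphi_s(v)-P\varphi_s(v)\bigr)+\frac1{\rho(v)}.$$
Let $\Psi_s$ be the sum of $\varphi_s$ over the positions of the $r$ ants at time $s$. At most $r-1$ ants stay at $v$, so
$$\Psi_{s+1}-\Psi_s\le\varphi_s(v^+)-\varphi_s(v)+\frac{r-1}{\rho(v)}.$$
Thus step $s$ changes $\mathcal E(\varphi)+2\Psi$ by at most $-2\sigma_s+(2r-1)\rho_*$. Sum over $s<t$ and use $\mathcal E(\varphi_0)=\Psi_0=0$ and $\Psi_t\ge0$. ∎

### 3.1 Upper bound by hitting times

**Theorem 3.3.** *Suppose that $w$ is balanced and that its edges of positive weight connect $V$. Then*
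$$\mathsf{VC}_r(G)\le(2r-1)\,\rho_*\max_{z\in V}\sum_{v\in V}\rho(v)H(v,z).$$
*In particular, every regular graph satisfies $\mathsf{VC}(G)\le\max_z\sum_vH(v,z)$, where $H$ refers to the simple random walk.*

*Proof.* Let $t\ge1$ and $N_t(z)=0$, and put $h=H(\cdot,z)$. Then $h(z)=0$, and $h-Ph=1$ outside $z$. By (1), every $\varphi$ with $\varphi(z)=0$ satisfies $\mathcal E(\varphi,h)=\sum_v\rho(v)\varphi(v)$. Taking $\varphi=\varphi_t$ and $\varphi=h$ gives
$$\mathcal E(\varphi_t,h)=t,\qquad\mathcal E(h)=\sum_v\rho(v)H(v,z).$$
By Cauchy–Schwarz and Lemma 3.2,
$$t^2\le\mathcal E(\varphi_t)\,\mathcal E(h)\le(2r-1)\rho_*\,t\,\mathcal E(h).\qquad∎$$

On a regular graph, $w(uv)(h(u)-h(v))$ is the $\ell_2$-minimal flow that carries one unit from every other vertex to $z$. Up to its direction, this is the flow used in [5].

### 3.2 Upper bound by the matching deficiency

In general the edges of positive weight do not connect the graph, so hitting times can be infinite. The next theorem needs no such assumption.

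**Theorem 3.4.** *For every graph $G$, with $k=\operatorname{def}(G)$,*
$$\mathsf{VC}_r(G)\le4\,(2r-1)\,(k+1)\,e^{2k}\,n^2\operatorname{diam}(G)^2.$$

The proof uses two lemmas. The first one uses the slack to compare counters across any edge, including edges of weight zero.

**Lemma 3.5.** *For all adjacent vertices $u,v$ and all $t$,*
$$N_t(v)\le\rho(v)^2N_t(u)+2\rho_*\sqrt{(2r-1)\,t}.$$

*Proof.* Put $R=(2r-1)\rho_*t$. Let step $s<t$ be the $i$-th departure from $v$. Then $\varphi_{s+1}(v)=i/\rho(v)$. As there are no loops, $P\varphi_{s+1}(v)=P\varphi_s(v)$. Jensen's inequality and Lemma 3.2 give
$$\Bigl(\frac i{\rho(v)}-P\varphi_s(v)\Bigr)^2\le\sum_{u'}P(v,u')\bigl(\varphi_{s+1}(v)-\varphi_{s+1}(u')\bigr)^2\le\frac R{\rho(v)}.$$
By (2) and the choice of $v^+$,
$$\varphi_s(v^+)\le\rho(v)N_s(v^+)\le\rho(v)N_s(u)\le\rho(v)N_t(u).$$
Since $\sigma_s\ge0$, these two estimates show that
$$\rho(v)\,\sigma_s\ge(i-\theta)_+,\qquad\text{where }\theta:=\rho(v)^2N_t(u)+\sqrt{\rho(v)R}.$$
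We sum over the departures from $v$ and apply Lemma 3.2 again:
$$\tfrac12\bigl(N_t(v)-\theta\bigr)_+^2\le\sum_{i=1}^{N_t(v)}(i-\theta)_+\le\rho(v)\sum_{s<t}\sigma_s\le\tfrac12\rho(v)R.$$
Hence $N_t(v)\le\theta+\sqrt{\rho(v)R}$. The claim follows from $\rho(v)\le\rho_*$. ∎

**Lemma 3.6.** *Let $A=\{v:\rho(v)>1\}$. Then $\sum_{a\in A}(\rho(a)^2-1)\le\operatorname{def}(G)$.*

*Proof.* Let $B=\{v:\rho(v)<1\}$. Since $w$ is balanced, all neighbors of vertices in $B$ lie in $A$. So every matching misses at least $|B|-|A|$ vertices. An edge of positive weight that meets $A\cup B$ joins some $a\in A$ to some $b\in B$ with $\rho(a)=1/\rho(b)$. Consequently,
$$\sum_{a\in A}\rho(a)^2=\sum_{\substack{ab\in E\\a\in A,\ b\in B}}w(ab)\,\rho(a)=\sum_{\substack{ab\in E\\a\in A,\ b\in B}}\frac{w(ab)}{\rho(b)}=|B|.$$
Subtracting $|A|$ proves the claim. ∎

*Proof of Theorem 3.4.* Take balanced weights from Lemma 3.1. Lemma 3.6 and the inequality $x\le e^{x-1}$ give
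$$\rho_*^2\le k+1,\qquad\prod_{v\in U}\rho(v)^2\le e^k\quad\text{for every }U\subseteq V.$$
Let $N_t(z)=0$ and put $\gamma=2\rho_*\sqrt{(2r-1)t}$. For any vertex $v$, iterate Lemma 3.5 along a shortest path $z=v_0,\dots,v_j=v$. This yields
$$N_t(v)\le\gamma\sum_{i=1}^j\ \prod_{\ell=i+1}^j\rho(v_\ell)^2\le\gamma\,e^k\operatorname{diam}(G).$$
Summing over $v$ gives $t\le2\rho_*\sqrt{(2r-1)t}\;e^k\,n\operatorname{diam}(G)$. Solving for $t$ completes the proof. ∎

### 3.3 Upper bounds for common graphs

We state the consequences for one ant. For $r$ ants, each bound is multiplied by $2r-1$.

**Corollary 3.7.** *The bound $\mathsf{VC}(G)=O(n^2\operatorname{diam}(G)^2)$ holds for all boxes, of any dimension and any side lengths, and for all grids with blocked cells that can be tiled by dominoes. If $G$ is a box with $b$ cells removed, then $\mathsf{VC}(G)\le2^{O(b+1)}n^2\operatorname{diam}(G)^2$. These bounds also hold if diagonal moves are allowed.*

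*Proof.* A box has a Hamiltonian path, so its deficiency is at most one. A domino tiling is a perfect matching. Removing a vertex raises the deficiency by at most one, and adding edges does not raise it. Now apply Theorem 3.4. ∎

**Corollary 3.8.** *For regular graphs, $\mathsf{VC}(G)=O(n^3)$. For the two-dimensional torus, $\mathsf{VC}(G)=O(n^2\log n)$. For tori of fixed dimension $d\ge3$, hypercubes and regular expanders, $\mathsf{VC}(G)=O(n^2)$. Here all tori have equal side lengths.*

*Proof.* The maximum hitting time of the simple random walk is $O(n^2)$ on regular graphs [4]. It is $O(n\log n)$ on the two-dimensional torus and $O(n)$ in the remaining cases; see [2] and [5, Section 3]. Apply Theorem 3.3. ∎

**Corollary 3.9.** *Let $d\ge2$ be fixed and let $L$ be even. The box $\{1,\dots,L\}^d$ has cover time $O(n^2\log n)$ if $d=2$, and $O(n^2)$ if $d\ge3$.*

*Proof.* Give each edge weight $1/(2d)$. Each of the $2d$ faces of the box has a perfect matching. For each face, add $1/(2d)$ to the edges of one such matching. A vertex on $j$ faces has degree $2d-j$, so $\rho\equiv1$ and the weights are balanced.

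By the commute time identity [2], $H(v,z)$ is at most $n$ times the effective resistance between $v$ and $z$ for these weights. This resistance is at most $2d$ times the one for unit weights. The latter is $O(\log n)$ for $d=2$ and $O(1)$ for $d\ge3$. Indeed, these bounds hold for the torus of side $2L$ [2], and folding that torus onto the box loses a factor of at most $2^d$. Apply Theorem 3.3. ∎

## 4 Lower Bound on the Cover Time

Let $G_\infty$ be the subgraph of $\mathbb Z^2$ induced by the cells
$$(i,0)\ \text{ for all }i,\qquad(i,1)\ \text{ for }i\equiv0,1\pmod5,\qquad(i,-1)\ \text{ for }i\equiv2,4\pmod5.$$
Let $G_k$ be its part in the columns $-5k\le i<5k$. This is a grid with blocked cells that has $n=18k$ vertices and maximum degree three.

```
column   -5 -4 -3 -2 -1  0  1  2  3  4  5  6  7  8  9
row  1    x  y  #  #  #  y  x  #  #  #  y  x  #  #  #
row  0    g  f  c  b  a  f  g  a  b  c  f  g  a  b  c
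row -1    #  #  q  #  p  #  #  p  #  q  #  #  p  #  q
```

*Figure 1: A part of $G_\infty$. Blocked cells are marked #. The ant starts at $o=(0,0)$.*

**Theorem 4.1.** *For every $k\ge1$, $\mathsf{VC}(G_k)\ge(3/2)^k=(3/2)^{n/18}$. The bound holds with ties broken by a fixed preference list at each vertex.*

The ant will sweep back and forth, reaching five columns further each time. Each round trip multiplies the counters in the middle by at least $3/2$. We describe the walk on $G_\infty$ first.

**Blocks.** The graph is a chain of alternating blocks, joined by single edges. *Inward* means towards the edge between $(-1,0)$ and $o$, and *outward* means away from it. The cells of a block are named as in Figure 1.

- A *square* is a cycle $f,g,x,y$. Its inward end is $f$ and its outward end is $g$.
- A *fork* is a path $p,a,b,c,q$. Its inward end is $a$ and its outward end is $c$. The cells $p$ and $q$ are leaves.

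For a given block, $\mathsf{in}$ and $\mathsf{out}$ denote the cells outside it that are adjacent to its inward and outward end, respectively.

**Ties.** Among the neighbors with the smallest counter, the ant takes the first one in the following list.

| at | $a$ | $c$ | $f\neq o$ | $f=o$ | $g$ | $y$ |
|---|---|---|---|---|---|---|
| list | $\mathsf{in},p,b$ | $b,\mathsf{out},q$ | $\mathsf{in},g,y$ | $g,y,\mathsf{in}$ | $x,\mathsf{out},f$ | $f,x$ |

The lists at $b$ and $x$ are arbitrary.

**Ages.** In this section, the *count* of a cell is its number of visits, including the current one. At the neighbors of the ant it equals $N_t$. Define
$$m_0=0,\qquad m_{j+1}=\lceil3m_j/2\rceil+j+2.$$
The sequence begins $0,2,6,13,25$.

A block has *age* $0$ if it is unvisited and so are all blocks further outward. For $j\ge1$, write $m=m_j$ and $M=m_{j+1}$.

- A square has age $j$ if the next fork outward has age $j-1$ and the counts of the square are
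$$(f,g,x,y)=(m,\,m-1,\,m-1,\,m-1).$$
- A fork has age $j$ if the next square outward has age $j$ and the counts of the fork are
$$(a,p,b,q,c)=\begin{cases}(M-2,\ m,\ m,\ m-1,\ M-3)&\text{if $m$ is even,}\\(M-2,\ m,\ m+1,\ m,\ M-2)&\text{if $m$ is odd.}\end{cases}$$

We always list counts in these orders. For every $j\ge0$, the inward end of a block of age $j$ has count $m_j$ if the block is a square, and $m_{j+1}-2$ if it is a fork.

**Lemma 4.2.** *Let $j\ge0$ and $M=m_{j+1}$. Suppose the ant is about to enter a block of age $j$ at its inward end, and that the count of $\mathsf{in}$ is*

- *$M$, if the block is a fork;*
- *$M-1$, if it is a square not containing $o$;*
- *$M-2$, if it is the square containing $o$.*

*Then the ant eventually moves to $\mathsf{in}$. When it first does so, the block has age $j+1$.*

*Proof.* Put $m=m_j$, and note that $M\ge m+2$. The count of $\mathsf{in}$ stays fixed until the ant moves there. A neighbor with count $M-2$ that loses all ties is chosen in exactly the same situations as one with count $M-1$ that wins all ties. So the third case reduces to the second. We use induction on $j$, treating squares before forks for each $j$.

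*Squares of age $0$.* Here $\mathsf{in}$ has count $1$. The ant visits $f,g,x,y,f$, which gives the counts $(2,1,1,1)$. It then moves to $\mathsf{in}$, and the square has age $1$.

*Squares of age $j\ge1$.* The ant visits $f,g$, which gives $(m+1,m,m-1,m-1)$. The next fork has age $j-1$, so $\mathsf{out}$ has count $m-2$ and the ant moves there. Since $g$ has count $m_j$, the induction hypothesis applies to that fork. When the ant comes back, the fork has age $j$ and $\mathsf{out}$ has count $M-2\ge m$.

The ant now visits $g,x,y,x,y,f$. The only tie occurs in the last of these moves. It is then at $f$ with counts
$$(\beta+1,\beta,\beta,\beta),\qquad\beta=m+1\le M-1.$$
From a state of this form with $\beta\le M-2$, it visits $g,x,y,f$, which increases $\beta$ by one. At $g$ it chooses $x$ because $x$ has count $\beta\le M-2$ and precedes $\mathsf{out}$ in the list. Once $\beta=M-1$, the ant moves from $f$ to $\mathsf{in}$. The square then has age $j+1$.

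*Forks of age $j\ge0$.* The next square has age $j$, so $\mathsf{out}$ has count $m$. The ant first crosses the fork as follows. Every cell chosen from $a$ has count at most $m+1<M$, so $\mathsf{in}$ is not chosen.

| case | cells visited | resulting counts |
|---|---|---|
| $j=0$ | $a,p,a,b,c$ | $(M,\,m+1,\,m+1,\,m,\,M-1)$ |
| $j\ge1$, $m$ even | $a,p,a,b,c,q,c$ | $(M,\,m+1,\,m+1,\,m,\,M-1)$ |
| $m$ odd | $a,p,a,p,a,b,c$ | $(M+1,\,m+2,\,m+2,\,m,\,M-1)$ |

Now $q$ and $\mathsf{out}$ both have count $m$, and $b$ has a larger count. So the ant moves to $\mathsf{out}$. Since $c$ has count $M-1$, the statement for squares of age $j$ applies. When the ant comes back, that square has age $j+1$. From then on, both $\mathsf{in}$ and $\mathsf{out}$ have count $M$.

Next, the ant visits $c,q,c,b$ if $m$ is even, and $c,q,c,q,c,b$ if $m$ is odd. It is then at $b$ with counts
$$(\alpha,\ \beta,\ \beta+1,\ \beta,\ \alpha+1),\qquad\beta\le M\text{ odd},\qquad\alpha=\frac{3\beta+1}2+j.\tag{3}$$
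Here $(\alpha,\beta)=(M,m+1)$ if $m$ is even, and $(\alpha,\beta)=(M+1,m+2)$ if $m$ is odd. In both cases the formula for $\alpha$ follows from the definition of $M$.

From any state of the form (3), there are three possibilities.

1. If $\beta\le M-2$, the ant visits $a,p,a,p,a,b,c,q,c,q,c,b$. The three cells chosen from $a$ have counts $\beta,\beta+1,\beta+1$, all less than $M$. The three cells chosen from $c$ have counts $\beta,\beta+1,\beta+2$, and the last one is $b$, which wins all ties. So the ant stays in the fork. It reaches (3) again, with $(\alpha+3,\beta+2)$ in place of $(\alpha,\beta)$.

2. If $\beta=M-1$, the ant visits $a,p,a$ and moves to $\mathsf{in}$. The counts are $(\alpha+2,M,M,M-1,\alpha+1)$. Here $M$ is even, and $\alpha+2=3M/2+j+1=m_{j+2}-2$.

3. If $\beta=M$, the ant visits $a$ and moves to $\mathsf{in}$. The counts are $(\alpha+1,M,M+1,M,\alpha+1)$. Here $M$ is odd, and $\alpha+1=(3M+1)/2+j+1=m_{j+2}-2$.

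After finitely many repetitions of the first possibility, one of the other two occurs. In both, the fork has age $j+1$. ∎

*Proof of Theorem 4.1.* Let $S$ be the square containing $o$, and let $F$ be the fork to its left. Suppose both have age $j$ and the ant is about to enter $S$. For $j=0$ this describes the start of the walk.

The inward end of $F$ has count $m_{j+1}-2$. By Lemma 4.2, the ant brings $S$ to age $j+1$ and then enters $F$. Now $o$ has count $m_{j+1}$. By the lemma again, the ant brings $F$ to age $j+1$ and then enters $S$. So the situation repeats with $j+1$.

Stop when $S$ reaches age $k$. Then $F$ has age $k-1$. By the definition of age, all visited cells lie in $G_k$, and the rightmost fork of $G_k$ is unvisited. Deleting cells that were never chosen changes no decision, so the same walk occurs on $G_k$. The cell $o$ has been visited $m_k$ times, so $\mathsf{VC}(G_k)\ge m_k$. Finally, $m_1=2$ and $m_{j+1}\ge3m_j/2$ give $m_k\ge(3/2)^k$. ∎

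The proof applies to every connected induced subgraph of $G_\infty$ that contains $G_k$. This gives $2^{\Omega(n)}$ for all $n$, and Theorem 3.4 gives $2^{O(n)}$ for all graphs.

Moreover, $\operatorname{def}(G_k)=2k$. Indeed, one can match everything except the $2k$ cells $b$, and the $6k$ cells $p,b,q$ have only the $4k$ cells $a,c$ as neighbors. Hence the dependence on the deficiency in Theorem 3.4 cannot be made subexponential, even at the cost of a larger polynomial in $n$.

## 5 Short Term Behavior

A simple random walk visits $K$ distinct vertices in expected time $O(K^3)$, by a theorem of Barnes and Feige [1]. On regular graphs, node counting achieves this bound in the worst case.

**Theorem 5.1.** *Consider one ant on a finite or infinite regular graph of finite degree. Suppose $W=\{v:N_t(v)>0\}$ has $K$ elements and $W\ne V$. Then $t\le5K^3$. On $\mathbb Z^d$ with $d$ fixed, $t=O(K^{1+2/d})$.*

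*Proof.* Let $\Delta$ be the degree and take $w\equiv1/\Delta$. The proof of Lemma 3.2 also applies to infinite graphs, because $N_t$ has finite support. It gives
$$\sum_{uv\in E}(N_t(u)-N_t(v))^2\le\Delta t.\tag{4}$$

Fix $v\in W$. If $\Delta>2K$, at least $\Delta/2$ neighbors of $v$ lie outside $W$, and (4) gives $N_t(v)^2\le2t$.

Otherwise, let $v=v_0,\dots,v_j$ be a shortest path from $v$ to $V\setminus W$. The closed neighborhoods of $v_0,\dots,v_{j-2}$ lie in $W$, and each vertex belongs to at most three of them. So $(j-1)(\Delta+1)\le3K$, and hence $j\Delta\le5K$. Cauchy–Schwarz along the path and (4) give $N_t(v)^2\le j\Delta t\le5Kt$.

In both cases, summing over $W$ gives $t\le K\sqrt{5Kt}$, which is the first claim.

On $\mathbb Z^d$, the Faber–Krahn inequality states that every $\psi$ supported on $K$ vertices satisfies
$$\sum_v\psi(v)^2\le C_dK^{2/d}\sum_{uv\in E}(\psi(u)-\psi(v))^2.$$
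With (4), this gives $t^2\le K\sum_vN_t(v)^2\le2dC_dK^{1+2/d}\,t$. ∎

## 6 Discussion

Bounded degree, planarity and grid structure do not make node counting polynomial, but a matching that misses only $O(\log n)$ vertices does. This suggests a simple remedy for robots. If every cell of a terrain is subdivided into $2\times2$ cells, the terrain can be tiled by dominoes. The unchanged rule then covers it in polynomial time, whatever the obstacles are.

We do not claim that the polynomial bounds are tight, and the exact order on the square grid remains open. Our lower bound also relies on specific preference lists. We do not know whether the expected cover time on grids with blocked cells can be superpolynomial when ties are broken uniformly at random.
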